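\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Question}{Question}
\newtheorem{open}{Open Question}

\begin{document}
\allowdisplaybreaks

\title{Variational and non-variational eigenvalues of graph $p$-Laplacians in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $1<p<\infty$ with $p\ne2$. We determine the bulk of the variational spectrum of the $p$-Laplacian on every graph of large degree. Up to an explicit error, the $k$-th variational eigenvalue equals $1+(2^{p-2}-1)\tau$, where $\tau$ is the least density of an induced subgraph on $k$ vertices (on $n+1-k$ vertices if $p<2$), measured by a concave function taken from Hanner's inequality. The same formula holds for the Krasnoselskii genus and for the Yang index. It follows that the variational eigenvalues of almost every graph are asymptotically uniformly distributed between $1$ and $2^{p-2}$, and that the distribution of these eigenvalues detects the independence number and is not determined by local neighborhoods.

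We also show that non-variational eigenvalues are the rule. If any two of the $n$ vertices have linearly many common neighbors, as in almost every graph, then the $p$-Laplacian has at least $(\frac12-o(1))3^n$ pairwise non-proportional eigenvectors, which is sharp, and at least $n^{5/4-o(1)}$ distinct homological eigenvalues. Hence almost all eigenvalues of almost all graphs lie outside the min-max sequences.
\end{abstract}

\tableofcontents

\section{Introduction}

The graph $p$-Laplacian is a nonlinear replacement for the Laplacian matrix in spectral clustering and in learning on networks \cite{BH09,DTZ}. Its second eigenvalue is well understood. It satisfies Cheeger inequalities which become equalities at $p=1$ \cite{BH09,Chang,TH18}, and it has been estimated on random graphs \cite{DM19,LS21}. Much less is known about the other eigenvalues, and the following two questions are basic.

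\begin{Question}\label{q1}
What is the value of the $k$-th min-max eigenvalue for general $k$? Does it depend on the topological index used to define it?
\end{Question}

\begin{Question}\label{q2}
Are eigenvalues outside the min-max sequences an exception, or does a typical graph have them?
\end{Question}

For Question \ref{q1}, the main tools so far have been inequalities. Tudisco and Hein \cite{TH18} and Zhang \cite{Zhang} compare the min-max eigenvalues with multi-way Cheeger constants. Their bounds leave a multiplicative gap, and they involve a nodal count, a loss in $k$, or a constant which is itself defined by a topological index. Inertia-type bounds in terms of the independence number are given in \cite{GLZ,Zhang}, and min-max eigenvalues of graphons are studied in \cite{ZhangGraphon}. The second half of Question \ref{q1} is Open Question 4 of \cite{Zhang}. On Euclidean domains there is a Weyl law \cite{Maz}, with a constant that is not explicit.

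For Question \ref{q2}, Deidda, Putti and Tudisco \cite{DPT} proved that on forests all eigenvalues are variational. Amghibech \cite{Amg} computed the spectrum of the complete graph and found more eigenvalues than vertices. Zhang \cite{Zhang} introduced homological eigenvalues, used them to find a non-variational eigenvalue of a six-vertex graph for $p$ near $1$, and pointed out that the question was open for other graphs. Colbrook \cite{Col} recently proved that the spectrum is always finite. He also obtained exponentially many eigenvalues by a small perturbation of the edge weights of the complete graph. For domains, non-variational eigenvalues were found in \cite{Bob,FPS}. All these examples are specially chosen.

In this paper we answer Question \ref{q1} asymptotically for all graphs of large degree, and Question \ref{q2} for almost all graphs, in both cases for every $1<p<\infty$ with $p\ne2$.

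Let $G=(V,E)$ be a finite simple graph with $n$ vertices, none of them isolated. We write $N(v)$ for the set of neighbors of $v$, $d_v=|N(v)|$ and $\vol(S)=\sum_{v\in S}d_v$. Put $\phi(t)=|t|^{p-2}t$. The eigenvalue problem is
\[
(\Delta_px)_v:=\sum_{u\in N(v)}\phi(x_v-x_u)=\lambda d_v\phi(x_v),\qquad v\in V,\quad x\in\R^V\setminus\{0\}.
\]
Its eigenvalues lie in $[0,2^{p-1}]$, and they are the critical values of
\[
F_p(x)=\frac{\sum_{uv\in E}|x_u-x_v|^p}{\|x\|_p^p},\qquad \|x\|_p^p=\sum_{v\in V}d_v|x_v|^p.
\]
Following \cite{Zhang}, we denote by $\lambda_k^-(\Delta_p)$, $\lambda_k(\Delta_p)$ and $\lambda_k^+(\Delta_p)$ the infimum of $\max_XF_p$ over the compact symmetric sets $X\subset\R^V\setminus\{0\}$ whose Krasnoselskii genus, Yang index, and Conner--Floyd index, respectively, is at least $k$. All three indices give $\mathbb S^{k-1}$ the value $k$, and $\lambda_k^-\le\lambda_k\le\lambda_k^+$. The $\lambda_k^-$ are the usual variational eigenvalues. A number $\lambda$ is a \emph{homological eigenvalue} if every neighborhood of $\lambda$ contains $t_1<t_2$ for which the inclusion $\{F_p\le t_1\}\subset\{F_p\le t_2\}$, taken in the unit sphere, does not induce an isomorphism in homology.

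For $s,t\ge0$ set
\begin{equation}\label{eq:K}
K_p(s,t)=\frac{(s^{1/p}+t^{1/p})^p+|s^{1/p}-t^{1/p}|^p-2s-2t}{2^{p-1}-2}.
\end{equation}
This function is concave, with $K_p(s,0)=0$ and $K_p(s,s)=2s$ (Lemma \ref{lem:hanner}).

\begin{defn}
The \emph{$p$-density} of a nonempty set $S\subset V$ is
\[
\theta_p(S)=\max\Big\{\sum_{uv\in E}K_p(\rho_u,\rho_v):\ \rho\ge0,\ \supp\rho\subset S,\ \sum_vd_v\rho_v=1\Big\}\in[0,1].
\]
For $1\le k\le n$ we put $\tau_k=\min_{|S|=k}\theta_p(S)$.
\end{defn}

Thus $\theta_p(S)$ is the value of a concave program, and it vanishes exactly when $S$ is independent. For example $K_4(s,t)=2\sqrt{st}$, so $\theta_4(S)$ is the largest eigenvalue of the principal submatrix, indexed by $S$, of the normalized adjacency matrix. We put
\[
R(G)=\sum_{v\in V}\frac1{d_v},\qquad
k^*=\begin{cases}k,&\text{if }p>2,\\ n+1-k,&\text{if }p<2.\end{cases}
\]
Our first main result is a Weyl law for graphs in which the leading term is explicit.

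\begin{theorem}\label{thm:weyl}
Let $1<p<\infty$, $p\ne2$. There is $C_p$ such that for every graph $G$, every $1\le k\le n$, and both $\lambda=\lambda_k^-(\Delta_p)$ and $\lambda=\lambda_k(\Delta_p)$,
\[
\Big|\lambda-1-(2^{p-2}-1)\,\tau_{k^*}\Big|\le C_p\left(\frac{R(G)}{\min\{k,\,n+1-k\}}\right)^{\frac1{6p+9}}.
\]
\end{theorem}

\begin{remark}
If the minimum degree is $d$, then $R(G)\le n/d$. So for any sequence of graphs with $d\to\infty$, the theorem gives all but $o(n)$ variational eigenvalues up to $o(1)$. No regularity or expansion is assumed. If $d\ge\gamma n$, the number of indices for which the error exceeds $\epsilon$ is bounded in terms of $p,\gamma,\epsilon$ alone. In particular, the genus and the Yang index give asymptotically the same spectrum. For $\lambda_k^+$ we obtain only the lower bound.
\end{remark}

For $p=2$, almost all eigenvalues of a graph of large degree are close to $1$, whatever the graph is. For $p\ne2$ they spread out, in a way that records the sparse induced subgraphs. The simplest case is the following.

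\begin{cor}\label{cor:uniform}
Let $n\to\infty$, and let $G$ be the complete graph, or a $d$-regular graph with $d\to\infty$ whose least adjacency eigenvalue is $o(d)$ in absolute value, or the random graph $G(n,q)$ with $q\in(0,1)$ fixed. Then the empirical distributions of $\{\lambda_k^-(\Delta_p)\}_{k=1}^n$ and $\{\lambda_k(\Delta_p)\}_{k=1}^n$ converge (in probability, in the last case) to the uniform distribution on the interval with endpoints $1$ and $2^{p-2}$.
\end{cor}

Our second main result shows that these sequences are a vanishing part of the spectrum.

\begin{theorem}\label{thm:nonvar}
Let $1<p<\infty$, $p\ne2$, and $\gamma>0$. Suppose that any two vertices of $G$ have at least $\gamma n$ common neighbors. Then the following hold as $n\to\infty$, uniformly in $G$.
\begin{itemize}
\item[(1)] $\Delta_p$ has at least $(\frac12-o(1))3^n$ pairwise non-proportional eigenvectors, each belonging to a homological eigenvalue.
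\item[(2)] Let $I$ be a compact subset of the open interval with endpoints $\frac12(1+2^{p-2})$ and $2^{p-2}$. Every point of $I$ is within $O(n^{-5/4}(\log n)^{1/4})$ of a homological eigenvalue.
\end{itemize}
In particular, $\Delta_p$ has at least $c\,n^{5/4}(\log n)^{-1/4}$ distinct homological eigenvalues, where $c=c(p,\gamma)>0$. The proportion of its eigenvalues which occur among the $\lambda_k^-$, $\lambda_k$ and $\lambda_k^+$ tends to zero.
\end{theorem}

\begin{remark}
The hypothesis holds for almost every graph, with $\gamma=1/5$, and for every graph of minimum degree at least $(1+\gamma)n/2$. The complete graph has exactly $(3^n-2^{n+1}+3)/2$ eigenvectors up to scaling, and at most $n^2/4+1$ eigenvalues \cite{Amg,Col}. So (1) is sharp, including the factor $\frac12$, and under this hypothesis only a polynomial number of distinct eigenvalues can be guaranteed.
\end{remark}

Theorem \ref{thm:weyl} has some further consequences, which hold for each $p\neq 2$ and have no counterpart for $p=2$.
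\begin{itemize}
\item The independence number of any graph is the asymptotic multiplicity of the eigenvalue $1$ in its blow-ups (Corollary \ref{cor:alpha}).
\item It is NP-hard to approximate the variational eigenvalues within a fixed additive constant (Corollary \ref{cor:hard}).
\item Regular graphs with the same degree and arbitrarily large girth can have different eigenvalue distributions (Corollary \ref{cor:local}).
\end{itemize}

The proof of Theorem \ref{thm:weyl} splits $F_p$ into a part which depends only on the moduli $|x_v|$ and a part which depends on the signs. By the concavity behind Hanner's inequality \cite{Han}, the min-max values of the first part can be found exactly. The second part is approximated by quadratic forms in the vectors $(\sign(x_v)|x_v|^{p/2+i\omega})_v$. These are versions of the Mazur map used in \cite{Amg,Zhang}, with a complex exponent. A small number of odd equations then makes the second part negligible. Discarding the large adjacency eigenvalues in this way is an idea familiar from \cite{FK,ABS}. For Theorem \ref{thm:nonvar} we start from the three-valued eigenvectors of the complete graph found by Amghibech, whose local Morse data were computed by Colbrook. We show that almost all of them survive the deletion of a positive proportion of the edges, and we control how the eigenvalue moves when one vertex changes sign.

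We prove Theorem \ref{thm:weyl} in Section \ref{sec:minmax} and derive its consequences in Section \ref{sec:distribution}. Section \ref{sec:nonvar}, which is independent of these, contains the proof of Theorem \ref{thm:nonvar}. Two elementary lemmas are proved in the Appendix.

\section{The min-max spectrum of $\Delta_p$}\label{sec:minmax}

In this section $C$ denotes constants depending only on $p$, and $R=R(G)\ge1$. For $a,b\ge0$ let
\[
\chi(a,b)=\tfrac12\big((a+b)^p-|a-b|^p\big).
\]
For all real $s,t$ we have
\[
|s-t|^p=|s|^p+|t|^p+(2^{p-2}-1)K_p(|s|^p,|t|^p)-\sign(st)\chi(|s|,|t|).
\]
Summing over the edges gives
\begin{equation}\label{eq:split}
F_p(x)=1+(2^{p-2}-1)\Theta(x)-D(x),
\end{equation}
where
\[
\Theta(x)=\frac{\sum_{uv\in E}K_p(|x_u|^p,|x_v|^p)}{\|x\|_p^p},\qquad
D(x)=\frac{\sum_{uv\in E}\sign(x_ux_v)\chi(|x_u|,|x_v|)}{\|x\|_p^p}.
\]
Note that $\theta_p(S)$ is the maximum of $\Theta$ over the nonzero vectors supported in $S$.

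\subsection{Odd equations and min-max eigenvalues}

Both bounds in Theorem \ref{thm:weyl} come from the following standard principle.

\begin{lemma}\label{lem:odd}
Let $0\le j<n$, let $\Phi:\R^V\setminus\{0\}\to\R^j$ be odd and continuous, and let $Z=\Phi^{-1}(0)$. Then
\[
\lambda_{j+1}^-(\Delta_p)\ge\inf_ZF_p\qquad\text{and}\qquad\lambda_{n-j}(\Delta_p)\le\sup_ZF_p.
\]
\end{lemma}

\begin{proof}
A compact symmetric set disjoint from $Z$ is mapped to $\mathbb S^{j-1}$ by $\Phi/|\Phi|$, so its genus is at most $j$. This gives the first inequality. By the Bourgin--Yang theorem \cite{Yang}, the set $Z\cap\mathbb S^{n-1}$ has Yang index at least $n-j$. So do its symmetric polyhedral neighborhoods, for which the singular and \v Cech versions of the index agree. Shrinking these neighborhoods gives the second inequality.
\end{proof}

\subsection{The part depending on the moduli}

If $|S|=k$ and $\theta_p(S)=\tau_k$, then the $n-k$ odd equations $x_v=0$, $v\notin S$, force $\Theta(x)\le\tau_k$. The opposite inequality can be forced by $k-1$ odd equations.

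\begin{lemma}\label{lem:moduli}
For every $\epsilon>0$ there are odd continuous functions $g_1,\dots,g_n$ on $\R^V\setminus\{0\}$ such that, for each $k$,
\[
g_1(x)=\dots=g_{k-1}(x)=0\quad\Longrightarrow\quad\Theta(x)\ge\tau_k-\epsilon.
\]
\end{lemma}

\begin{proof}
Write $\mathcal K(\rho)=\sum_{uv\in E}K_p(\rho_u,\rho_v)$. The faces of the simplex $\Sigma=\{\rho\ge0:\sum_vd_v\rho_v=1\}$ are indexed by the nonempty sets $S\subset V$. By continuity, each face has a relative interior point $b_S$ with $\mathcal K(b_S)\ge\theta_p(S)-\epsilon$. Take the derived subdivision of $\Sigma$ with these points as vertices \cite[Chapter 2]{RS}. Then every $\rho\in\Sigma$ can be written uniquely as a convex combination
\[
\rho=\sum_St_S(\rho)\,b_S
\]
in which the sets with $t_S(\rho)>0$ form a chain, and the functions $t_S$ are continuous.

Choose a vertex $v(S)$ in each $S$. For $x\ne0$ put $\rho(x)=(|x_v|^p/\|x\|_p^p)_v$ and
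\[
g_j(x)=\sum_{|S|=j}t_S(\rho(x))\,\sign(x_{v(S)}).
\]
If $t_S(\rho(x))>0$, then $S\subset\supp x$. Hence $g_j$ is continuous, and it is clearly odd. A chain has at most one member of size $j$, so $g_j(x)=0$ means that $t_S(\rho(x))=0$ for all $S$ of size $j$. If this holds for all $j<k$, then $\rho(x)$ is a convex combination of points $b_S$ with $|S|\ge k$. Since $\theta_p$ is monotone under inclusion and $\mathcal K$ is concave, $\Theta(x)=\mathcal K(\rho(x))\ge\tau_k-\epsilon$.
\end{proof}

\subsection{The part depending on the signs}

\begin{lemma}\label{lem:signs}
For $0<\epsilon\le\frac12$ there are an integer $m\le C\epsilon^{-5p-8}R$ and an odd continuous map $\Psi:\R^V\setminus\{0\}\to\R^m$ such that $|D(x)|\le2\epsilon$ whenever $\Psi(x)=0$.
\end{lemma}

\begin{proof}
Let $M$ be the normalized adjacency matrix, with entries $M_{uv}=(d_ud_v)^{-1/2}$ for $uv\in E$ and $0$ otherwise. Then
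\begin{equation}\label{eq:trace}
\operatorname{tr}M^2=\sum_{uv\in E}\frac2{d_ud_v}\le\sum_{uv\in E}\Big(\frac1{d_u^2}+\frac1{d_v^2}\Big)=R.
\end{equation}
Take $J$, $c_j$ and $\omega_j$ from Lemma \ref{lem:trig}. For $0\le j\le J$ define $z^j(x)\in\mathbb C^V$ by
\[
z^j(x)_v=\sqrt{d_v}\,\sign(x_v)\,|x_v|^{p/2+i\omega_j},
\]
with the value $0$ when $x_v=0$. The map $z^j$ is odd and continuous, and its squared Euclidean norm is $\|x\|_p^p$. Moreover,
\[
\tfrac12\langle z^j,Mz^j\rangle=\sum_{uv\in E}\sign(x_ux_v)|x_ux_v|^{p/2}\cos\Big(\omega_j\log\frac{|x_u|}{|x_v|}\Big),
\]
where edges with $x_ux_v=0$ contribute nothing. They contribute nothing to $D$ either. So Lemma \ref{lem:trig} gives
\[
\Big|\|x\|_p^p\,D(x)-\tfrac12\sum_{j=0}^Jc_j\langle z^j,Mz^j\rangle\Big|\le\epsilon\|x\|_p^p .
\]
Let $\delta=\epsilon/(1+\sum_j|c_j|)$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $M$ whose eigenvalues exceed $\delta$ in absolute value. By \eqref{eq:trace}, its rank is at most $R/\delta^2\le C\epsilon^{-4p-6}R$. Let $\Psi(x)$ consist of the real and imaginary parts of $\Pi z^0(x),\dots,\Pi z^J(x)$. Then $m=2(J+1)\operatorname{rank}\Pi\le C\epsilon^{-5p-8}R$. If $\Psi(x)=0$, then $|\langle z^j,Mz^j\rangle|\le\delta\|x\|_p^p$ for all $j$, and therefore $|D(x)|\le2\epsilon$.
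\end{proof}

\subsection{Continuity of $\tau_k$ and proof of the Weyl law}

The $m$ extra equations shift the index $k$. The next lemma shows that this does little harm.

\begin{lemma}\label{lem:cont}
Let $0<\zeta<1$ and $1\le k\le k'\le n$. If $k'-k\le\zeta(n-k)-R/\zeta$, then
\[
\tau_k\le\tau_{k'}\le\tau_k+C\zeta^{1/(p+1)}.
\]
\end{lemma}

\begin{proof}
The first inequality is the monotonicity of $\theta_p$. Let $|S|=k$ and $\theta_p(S)=\tau_k$. Form $T\subset V\setminus S$ by keeping each vertex independently with probability $\zeta$. Call a vertex $u$ \emph{bad} if $|N(u)\cap T|>2\zeta d_u$. By Chebyshev's inequality this has probability at most $1/(\zeta d_u)$. Let $S'$ be $S\cup T$ with the bad vertices removed. The expected size of $S'$ is at least $k+\zeta(n-k)-R/\zeta$, so we may fix $T$ with $|S'|\ge k'$.

Let $\rho\ge0$ be supported in $S'$, with $\sum_vd_v\rho_v=1$. The edges inside $S$ contribute at most $\tau_k$ to $\sum_{uv\in E}K_p(\rho_u,\rho_v)$. Any other edge with a nonzero contribution joins some $u\in S'$ to some $v\in T$. By Lemma \ref{lem:hanner}, for $0<s\le1$ these edges contribute at most
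\[
\sum_{u\in S'}\ \sum_{v\in N(u)\cap T}\big(Cs\rho_v+2s^{-p}\rho_u\big)\le Cs+4\zeta s^{-p}.
\]
Now take $s=\zeta^{1/(p+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $\ell=\min\{k,n+1-k\}$, and define $\epsilon$ by $\ell=C_0\epsilon^{-6p-9}R$, where $C_0$ is a large constant depending on $p$. We must show that the error is $O(\epsilon)$. This is trivial if $\epsilon>\frac12$, so assume $\epsilon\le\frac12$. Take $m$ and $\Psi$ from Lemma \ref{lem:signs}, and put $\zeta=\epsilon^{p+1}$. If $C_0$ is large, then $\ell\ge2$ and $m+R/\zeta\le\zeta\ell/2$. Since $k^*\ge\ell$ and $n-k^*\ge\ell/2$, we have $1\le k^*-m$ and $k^*+m\le n$, and Lemma \ref{lem:cont} gives
\begin{equation}\label{eq:tau}
\tau_{k^*}-C\epsilon\le\tau_{k^*-m}\le\tau_{k^*+m}\le\tau_{k^*}+C\epsilon.
\end{equation}
Choose $S$ with $|S|=k^*+m$ and $\theta_p(S)=\tau_{k^*+m}$. With the functions $g_j$ of Lemma \ref{lem:moduli}, consider the odd maps
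\[
\Phi_1=(g_1,\dots,g_{k^*-m-1},\Psi),\qquad\Phi_2=\big((x_v)_{v\notin S},\Psi\big).
\]
They have $k^*-1$ and $n-k^*$ components, respectively. On both zero sets $|D|\le2\epsilon$. By \eqref{eq:tau}, we have $\Theta\ge\tau_{k^*}-C\epsilon$ on the zero set of $\Phi_1$, and $\Theta\le\tau_{k^*}+C\epsilon$ on that of $\Phi_2$. Write $\mu=1+(2^{p-2}-1)\tau_{k^*}$.

Let $p>2$. By \eqref{eq:split}, $F_p\ge\mu-C\epsilon$ on the zero set of $\Phi_1$, which has $k-1$ components, and $F_p\le\mu+C\epsilon$ on the zero set of $\Phi_2$, which has $n-k$ components. If $p<2$, then $2^{p-2}-1<0$ and $k^*=n+1-k$, so the same sentence holds with $\Phi_1$ and $\Phi_2$ exchanged. In both cases Lemma \ref{lem:odd} yields
\[
\mu-C\epsilon\le\lambda_k^-(\Delta_p)\le\lambda_k(\Delta_p)\le\mu+C\epsilon.\qedhere
\]
\end{proof}

\section{Eigenvalue estimates and the distribution of eigenvalues}\label{sec:distribution}

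Everything in this section holds for $\lambda_k^-$ as well as for $\lambda_k$. We write $e(S)$ for the number of edges inside $S$.

\subsection{The uniform law}

\begin{pro}\label{pro:bounds}
For every nonempty $S\subset V$ and every $k$,
\[
\frac{2e(S)}{\vol(S)}\le\theta_p(S)\le\max_{v\in S}\frac{|N(v)\cap S|}{d_v},\qquad
\tau_k\le\frac kn+2\Big(\frac{R(G)}n\Big)^{1/3}.
\]
\end{pro}

\begin{proof}
For the first inequality, take $\rho$ constant on $S$. The second follows from $K_p(s,t)\le s+t$ and $K_p(s,0)=0$. For the third, put $\zeta=(R(G)/n)^{1/3}$. We may assume $k/n+\zeta<1$. Form $T\subset V$ by keeping each vertex with probability $k/n+\zeta$, and then delete the vertices $u$ with $|N(u)\cap T|>(k/n+2\zeta)d_u$. By Chebyshev's inequality, the expected number of deleted vertices is at most $R(G)/(4\zeta^2)=\zeta n/4$. So some outcome has at least $k$ vertices, and the second inequality applies to it.
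\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
In all three cases $R(G)=o(n)$. By Theorem \ref{thm:weyl} and Proposition \ref{pro:bounds}, it suffices to show that $2e(S)/\vol(S)\ge|S|/n-o(1)$, uniformly over the sets with $|S|\ge\epsilon n$, for each fixed $\epsilon>0$.

Suppose that $G$ is $d$-regular with least adjacency eigenvalue $-\eta d$. Splitting the indicator of $S$ into its mean and a vector of mean zero gives
\begin{equation}\label{eq:mixing}
\frac{2e(S)}{\vol(S)}\ge\frac{|S|}n-\eta.
\end{equation}
This covers the first two cases. In $G(n,q)$, Chernoff's inequality shows that with probability tending to one all degrees are $(q+o(1))n$, and $e(S)=q|S|^2/2+o(n^2)$ for all $S$.
\end{proof}

\begin{remark}
By Proposition \ref{pro:bounds}, the uniform law is extremal. Among graphs of large degree, the complete graph asymptotically maximizes each variational eigenvalue in the bulk when $p>2$, and minimizes it when $p<2$. In contrast, a bipartite graph has $\tau_k=0$ for $k\le n/2$, so asymptotically at least half of its variational eigenvalues are near $1$.
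\end{remark}

\subsection{The independence number}

Let $\alpha(G)$ be the independence number of $G$. The \emph{blow-up} $G[t]$ is obtained by replacing each vertex by a block of $t$ independent vertices, and each edge by a complete bipartite graph. It satisfies $R(G[t])=R(G)$.

\begin{lemma}\label{lem:blowup}
Let $G$ have maximum degree $d$, and let $s>0$. In $G[t]$ we have $\tau_k=0$ for $k\le\alpha(G)t$, and $\tau_k\ge s/(dn)$ for $k\ge(\alpha(G)+s)t$.
\end{lemma}

\begin{proof}
The first assertion is clear. A set of at least $(\alpha(G)+s)t$ vertices meets more than $\alpha(G)$ blocks in at least $j=\lceil st/n\rceil$ vertices each. Two of these blocks are adjacent. Taking $j$ vertices from each of the two, we get a subset with $j^2$ edges and volume at most $2jdt$. Now apply Proposition \ref{pro:bounds}.
\end{proof}

\begin{cor}\label{cor:alpha}
For every graph $G$, let $m(t,\epsilon)$ be the number of indices $k$ such that $|\lambda_k(\Delta_p)-1|\le\epsilon$ on $G[t]$. Then
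\[
\lim_{\epsilon\to0}\,\limsup_{t\to\infty}\Big|\frac{m(t,\epsilon)}t-\alpha(G)\Big|=0.
\]
\end{cor}

\begin{proof}
Fix $s>0$. As $t\to\infty$, the error in Theorem \ref{thm:weyl} tends to zero uniformly for $st\le k\le(n-s)t$. By Lemma \ref{lem:blowup}, if $\epsilon<|2^{p-2}-1|s/(dn)$, then the upper limit is $O(s)$.
\end{proof}

\begin{cor}\label{cor:hard}
For each $p\ne2$ there is $\epsilon>0$ such that it is NP-hard, given $G$ and $k$, to compute $\lambda_k(\Delta_p)$ within additive error $\epsilon$.
\end{cor}

\begin{proof}
There are constants $0<b<a<1$ such that it is NP-hard to distinguish $3$-regular graphs with $\alpha(G)\ge an$ from those with $\alpha(G)\le bn$ \cite{CC}. Consider $G[t]$ and the index $k$ with $k^*=\lfloor ant\rfloor$. By Lemma \ref{lem:blowup}, $\tau_{k^*}=0$ in the first case, while $\tau_{k^*}\ge(a-b)/6$ in the second when $nt$ is large. The error in Theorem \ref{thm:weyl} is $O(t^{-1/(6p+9)})$, uniformly in $G$. So a fixed large $t$ separates the two cases.
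\end{proof}

\subsection{Failure of locality}

For $p=2$, all sequences of $d$-regular graphs with girth tending to infinity have the same limiting eigenvalue distribution, the Kesten--McKay law.

\begin{cor}\label{cor:local}
For each $p\ne2$ there are $d$, $\epsilon>0$, and two sequences of connected $d$-regular graphs with girth tending to infinity, with the following property. Along the first sequence, at most a fraction $\frac14$ of the $\lambda_k(\Delta_p)$ lie within $2\epsilon$ of $1$. Along the second, at least a fraction $\frac13$ of them lie within $\epsilon$ of $1$.
\end{cor}

\begin{proof}
Put $\epsilon=|2^{p-2}-1|/20$. For the first sequence take the non-bipartite Ramanujan graphs of \cite{LPS}, of a fixed large degree $d$. By \eqref{eq:mixing} they satisfy $\tau_k\ge k/n-2/\sqrt d$. For the second take their bipartite double covers, on which $\tau_k=0$ for $k$ up to half the number of vertices. Now apply Theorem \ref{thm:weyl}, with $R(G)=|V|/d$.
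\end{proof}

\section{Non-variational eigenvalues}\label{sec:nonvar}

From now on we write $F=F_p$.

\subsection{A criterion for homological eigenvalues}

\begin{lemma}\label{lem:link}
Let $\R^V=\R\xi\oplus H\oplus L$ with $\xi\ne0$ and $H\ne0$. Let $U\subset H$ and $W\subset L$ be compact convex neighborhoods of $0$. Assume that for each $h\in U$ the function $w\mapsto F(\xi+h+w)$ has a unique minimizer $w(h)$ in $W$, and that $w(h)$ is interior to $W$. Assume also that every maximizer of
\[
F_*(h)=F(\xi+h+w(h))
\]
is interior to $U$. Then $\Lambda=\max_UF_*$ is a homological eigenvalue, and $\xi+h+w(h)$ is a corresponding eigenvector for each maximizer $h$.
\end{lemma}

\begin{proof}
By uniqueness, $w(h)$ is continuous. By Danskin's theorem, the directional derivatives of $F_*$ at $h$ are those of $F$ at $\xi+h+w(h)$. So at a maximizer $h_0$ the derivative of $F$ vanishes on $H\oplus L$. It also vanishes in the radial direction, so the point is an eigenvector.

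Radial projection identifies $U\times W$ with a full-dimensional cell in the unit sphere. Let $\max_{\partial U}F_*<t<\Lambda$. We have $F\ge\Lambda$ on $\{h_0\}\times W$, and $F>\Lambda$ on $\{h_0\}\times\partial W$. Choose a closed ball $Q$ about $h_0$, interior to $U$, such that $F>t$ on $Q\times W$ and $F>\Lambda$ on $Q\times\partial W$. Map $\{F\le\Lambda\}$ to the sphere $Q/\partial Q$ by sending $(h,w)\in Q\times W$ to $h$, and all other points to the base point. This map is continuous, because $\{F\le\Lambda\}$ misses $Q\times\partial W$. It sends $\{F\le t\}$ to the base point. The graph of $w(\cdot)$ over $U$ is a relative cycle of the pair $(\{F\le\Lambda\},\{F\le t\})$, and it is mapped to the fundamental class of $Q/\partial Q$. Hence the pair has nonzero homology for all $t<\Lambda$ close to $\Lambda$.
\end{proof}

\subsection{Eigenvectors attached to uniform partitions}

Let $G$ be as in Theorem \ref{thm:nonvar}, so that $\gamma n\le d_v\le n$. In the rest of this section, $c$, $C$ and the implicit constants are positive and depend only on $p$ and $\gamma$. We assume that $n$ is large, and we put
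\[
\delta=2\sqrt{\frac{\log n}n}.
\]

\begin{defn}
Let $\pi=(A,B,Z)$ be an ordered partition of $V$, with $|A|=\alpha n$, $|B|=\beta n$ and $|Z|=\zeta n$. We call $\pi$ \emph{uniform} if $\alpha,\beta\ge\frac15$, $\zeta\le\frac12$, and
\[
\Big||X\cap Y|-\frac{|X||Y|}n\Big|\le\delta n
\]
for all $Y\in\{A,B,Z\}$ and all sets $X=N(u)\cap N(v)$, including those with $u=v$.
\end{defn}

Fix a uniform partition $\pi$. Every vertex has fractions $\alpha+O(\delta)$, $\beta+O(\delta)$, $\zeta+O(\delta)$ of its neighbors in $A$, $B$, $Z$. Summing over the vertices gives $\vol(A)=(\alpha+O(\delta))\vol(V)$, and likewise for $B$. Any two vertices have at least $cn$ common neighbors in $A$, and also in $B$. Averaging over these common neighbors, we obtain
\begin{equation}\label{eq:poincare}
\sum_{u,u'\in Y}(y_u-y_{u'})^2\le C\sum_{\substack{u\in Y,\ v\in Y'\\ uv\in E}}(y_u-y_v)^2
\qquad(Y,Y'\in\{A,B\},\ y\in\R^V).
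\end{equation}

Put
\[
a=\beta^{\frac1{p-1}},\qquad b=\alpha^{\frac1{p-1}},\qquad\xi=a\mathbf 1_A-b\mathbf 1_B,\qquad\lambda_\pi=\zeta+(a+b)^{p-1}.
\]
On the complete graph, $\xi$ is one of Amghibech's eigenvectors \cite{Amg}. We shall use the residual
\[
r_v(x)=\frac{(\Delta_px)_v}{d_v}-F(x)\phi(x_v),\qquad\text{so that}\qquad\partial_vF(x)=\frac{p\,d_v\,r_v(x)}{\|x\|_p^p}.
\]
Since $\alpha a^{p-1}=\beta b^{p-1}$, uniformity gives $(\Delta_p\xi)_v/d_v=\lambda_\pi\phi(\xi_v)+O(\delta)$ at every vertex. Hence
\begin{equation}\label{eq:approx}
F(\xi)=\lambda_\pi+O(\delta),\qquad r_v(\xi)=O(\delta).
\end{equation}
Also $|\partial_vF|\le C/n$ near $\xi$, so $F$ is Lipschitz there for the norm $\|\cdot\|_\infty$. Finally, let
\[
L_\pi=\begin{cases}\R^Z,&\text{if }p>2,\\[2pt]
\big\{w\in\R^{A\cup B}:\ \sum_{v\in A}d_vw_v=\sum_{v\in B}d_vw_v=0\big\},&\text{if }p<2.\end{cases}
\]

\begin{pro}\label{pro:saddle}
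Each uniform partition $\pi$ has an associated homological eigenvalue $\Lambda(\pi)=\lambda_\pi+O(\delta)$, with an eigenvector $x(\pi)$ satisfying $\|x(\pi)-\xi\|_\infty=O(\delta)$, such that:
\begin{itemize}
\item[(a)] $F(x(\pi)+w)\ge\Lambda(\pi)$ for all $w\in L_\pi$ with $\|w\|_\infty\le c$;
\item[(b)] if $\|x-\xi\|_\infty=O(\delta)$, then $F(x+w)\le\Lambda(\pi)$ for some $w\in L_\pi$ with $\|w\|_\infty=O(\delta)$.
\end{itemize}
\end{pro}

\begin{proof}
We apply Lemma \ref{lem:link} with $L=L_\pi$. The sets $W$ and $U$ will have sizes $\eta'$ and $\eta$. We choose $\eta'$ small, then $\eta$ much smaller, and then $n$ large. The constants in the estimates below do not depend on $\eta$ and $\eta'$. In each case we verify two statements.
\begin{itemize}
\item[(I)] For $h\in U$, the minimizer $w(h)$ is unique and $\|w(h)\|_\infty\le C(\|h\|_\infty+\delta)$.
\item[(II)] Every maximizer $h$ of $F_*$ satisfies $\|h\|_\infty\le C\delta$.
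\end{itemize}
These give the hypotheses of Lemma \ref{lem:link}, the asserted estimates, and (a). For (b), write $x=s(\xi+h+w_0)$ with $s=1+O(\delta)$, where $h\in H$ and $w_0\in L$ are $O(\delta)$, and take $w=s(w(h)-w_0)$.

For the uniqueness in (I), it suffices to show that
\begin{equation}\label{eq:J}
\sum_{uv\in E}|x_u-x_v|^p-\lambda\|x\|_p^p,\qquad x=\xi+h+w,
\end{equation}
is strictly convex in $w\in W$ for each $\lambda\in[0,2^{p-1}]$. Indeed, if $\lambda$ is the minimum of $F$ over $W$, then the minimizers of $F$ are the minimizers of \eqref{eq:J}.

\medskip
\noindent\textbf{Case 1: $p>2$.} Let $H$ consist of the vectors $h=(\xi_vy_v)_v$ with $y\in\R^{A\cup B}$ and $\sum_vy_v=0$. Let $U$ be given by $\max(1+y_v)\le(1+\eta)\min(1+y_v)$, so that $\|y\|_\infty\le\eta$ on $U$. Let $W=[-\eta',\eta']^Z$. Put $\|y\|^2=\frac1n\sum_vy_v^2$.

Each $z\in Z$ has at least $cn$ neighbors in $A$, and these edges contribute at least $cn$ to the second derivative of \eqref{eq:J} in $w_z$. The other edge terms are convex. The last term of \eqref{eq:J} subtracts at most $Cn\eta'^{\,p-2}$. So \eqref{eq:J} is strictly convex.

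Let $w=w(h)$, and suppose that $\mu=\|w\|_\infty>0$ is attained at $z$, say with $w_z=\mu$. (Replacing $x$ by $-x$ and exchanging $A$ and $B$ gives the other sign. We use this symmetry without comment below.) We are allowed to decrease $w_z$, so $r_z\le0$. The neighbors of $z$ in $Z$ contribute nonnegatively to $r_z$. Hence
\[
0\ge\alpha\phi(\mu-a)+\beta\phi(\mu+b)-C(\|y\|+\delta+\mu^{p-1})\ge c\mu-C(\|y\|+\delta+\mu^{p-1}).
\]
As $\eta'$ is small, we get
\begin{equation}\label{eq:inner}
\|w(h)\|_\infty\le C(\|y\|+\delta),
\end{equation}
which proves (I).

\begin{Claim}\label{claim:concave}
For $h\in U$ we have $F(\xi+h)\le F(\xi)+C\delta\|y\|-c\|y\|^2$.
\end{Claim}

Put $Y=1+y$. On an edge $uv$ with $u\in A$ and $v\in B$, the strong convexity of $t^p$ near $t=1$ gives
\[
(aY_u+bY_v)^p\le(a+b)^{p-1}(aY_u^p+bY_v^p)-c(y_u-y_v)^2.
\]
There are at least $cn^2$ such edges. By \eqref{eq:poincare} and $\sum_vy_v=0$, the sum of $(y_u-y_v)^2$ over them is at least $cn^2\|y\|^2$. The edges inside $A$ and inside $B$ have total energy at most $C\eta^{p-2}n^2\|y\|^2$. An edge from $u\in A\cup B$ to $Z$ has energy $|\xi_u|^pY_u^p$. Therefore, for $x=\xi+h$ and small $\eta$,
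\[
\sum_{uv\in E}|x_u-x_v|^p\le\sum_{u\in A\cup B}\xi_u(\Delta_p\xi)_uY_u^p-cn^2\|y\|^2.
\]
Now subtract $F(\xi)\|x\|_p^p$. The sum on the right becomes $\sum_ud_u\xi_ur_u(\xi)Y_u^p$. Since $\sum_ud_u\xi_ur_u(\xi)=0$, we may replace $Y_u^p$ by $Y_u^p-1$, and then \eqref{eq:approx} bounds the sum by $C\delta n^2\|y\|$. This proves Claim \ref{claim:concave}.

\smallskip
By \eqref{eq:inner}, $w(0)=O(\delta)$. As $\phi$ is locally Lipschitz, the residuals are $O(\delta)$ on the segment from $\xi$ to $\xi+w(0)$. Thus $F_*(0)\ge F(\xi)-C\delta^2$. At a maximizer $h$ we have $F_*(0)\le F_*(h)\le F(\xi+h)$, so Claim \ref{claim:concave} gives $\|y\|\le C\delta$. Consequently $w(h)=O(\delta)$ and $F_*(h)=\lambda_\pi+O(\delta)$.

Suppose that $\omega=\|y\|_\infty>0$ is attained at $u$, say with $u\in A$. We may move $Y_u$ towards $1$ and rescale, without leaving $U$. The rescaling does not change $F_*$ to first order, because $F$ is homogeneous of degree zero and its derivative vanishes on $L$. Hence $y_ur_u\ge0$ at $x=\xi+h+w(h)$. On the other hand,
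\begin{align*}
r_u&=\beta\phi(aY_u+b)+(\zeta-\lambda_\pi)\phi(aY_u)+O(\delta+\omega^{p-1})\\
&=\beta\big[(aY_u+b)^{p-1}-(aY_u+bY_u)^{p-1}\big]+O(\delta+\omega^{p-1}).
\end{align*}
The bracket has the sign opposite to $y_u$, and its modulus is at least $c\omega$. So $\omega\le C(\delta+\omega^{p-1})$, and (II) follows since $\eta$ is small.

\medskip
\noindent\textbf{Case 2: $1<p<2$.} Let $H$ consist of the vectors $h=s\mathbf 1_{A\cup B}+y$ with $s\in\R$ and $y\in\R^Z$, and let $U=\{\|h\|_\infty\le\eta\}$. Put $\mu=\|y\|_\infty$. For $w\in L$, let $\omega$ be the larger of the oscillations of $w$ on $A$ and on $B$, so that $\|w\|_\infty\le\omega$. Let $W=\{\omega\le\eta'\}$.

On $[-\eta',\eta']$ the function $|t|^p$ is strongly convex with modulus $c\eta'^{\,p-2}$. By \eqref{eq:poincare}, the edges inside $A$ and inside $B$ make \eqref{eq:J} strongly convex on $W$ with modulus $cn\eta'^{\,p-2}$, before the last term is taken into account. That term has second derivatives $O(n)$, since $|x_v|\ge c$ on $A\cup B$. So \eqref{eq:J} is strictly convex.

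Let $w=w(h)$, and suppose that $\omega=w_u-w_{u'}>0$, say with $u,u'\in A$. We may decrease $w_u$ by $\epsilon/d_u$ and increase $w_{u'}$ by $\epsilon/d_{u'}$, so $r_u\le r_{u'}$. For every $v\in A$,
\[
r_v=\frac1{d_v}\sum_{z\in N(v)\cap A}\phi(w_v-w_z)+\beta\phi(a+b)+(\zeta-F(x))\phi(a+s)+O(\omega+\mu+\delta).
\]
The terms of the sum are nonnegative for $v=u$ and nonpositive for $v=u'$. Each of the $cn$ common neighbors $z\in A$ satisfies $\phi(w_u-w_z)-\phi(w_{u'}-w_z)\ge(\omega/2)^{p-1}$. So $c\omega^{p-1}\le C(\omega+\mu+\delta)$. Since $p-1<1$ and $\eta'$ is small,
\begin{equation}\label{eq:inner2}
\omega\le C(\mu+\delta),
\end{equation}
which proves (I).

Now let $h$ be a maximizer and $x=\xi+h+w(h)$. Then $F(x)=\lambda_\pi+O(\eta)$. By convexity, $(a+b)^{p-1}\ge2^{p-2}(\alpha+\beta)$. As $\zeta\le\frac12$, it follows that
\[
\lambda_\pi-2^{p-1}\zeta\ge2^{p-2}(1-\zeta)-(2^{p-1}-1)\zeta\ge\tfrac12(1-2^{p-2})>0.
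\]
Hence $F(x)\ge2^{p-1}\zeta+c$. Suppose that $\mu>0$ is attained at $z\in Z$, say with $y_z=\mu$. We may decrease $y_z$, so $r_z\ge0$. Using \eqref{eq:inner2} and $\alpha\phi(a)=\beta\phi(b)$, we get
\[
0\le r_z\le\zeta(2\mu)^{p-1}-F(x)\mu^{p-1}+C(\mu+|s|+\delta)\le-c\mu^{p-1}+C(\mu+|s|+\delta).
\]
Therefore
\begin{equation}\label{eq:mu}
\mu\le C(|s|+\delta)^{\frac1{p-1}}\le C\eta^{\frac{2-p}{p-1}}(|s|+\delta).
\end{equation}
We may also move $s$ towards $0$, so $s\sum_{v\in A\cup B}d_vr_v\ge0$. In this sum the edges inside $A\cup B$ cancel, which leaves
\[
\frac1{\vol(V)}\sum_{v\in A\cup B}d_vr_v=(\zeta-F(x))\big[\alpha\phi(s+a)+\beta\phi(s-b)\big]+O(\mu+\delta).
\]
The bracket has the sign of $s$ and modulus at least $c|s|$, while $\zeta-F(x)\le-c$. So $|s|\le C(\mu+\delta)$. Together with \eqref{eq:mu}, this proves (II) when $\eta$ is small.
\end{proof}

\subsection{Counting eigenvectors and eigenvalues}

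One expects a change of sign at one vertex to move the eigenvalue by about $1/n$. When $A$ and $B$ have nearly the same size, the change is much smaller.

\begin{lemma}\label{lem:step}
Let $\pi=(A,B,Z)$ and $\pi'=(A\cup\{v\},B\setminus\{v\},Z)$ be uniform, with $v\in B$. Then
\[
|\Lambda(\pi')-\Lambda(\pi)|\le\frac{C(|\alpha-\beta|+\delta)}n .
\]
\end{lemma}

\begin{proof}
Let $x=x(\pi)$, let $\xi'$ be the vector attached to $\pi'$, and let $x'$ be obtained from $x$ by replacing $x_v$ with $\xi'_v$. Away from $v$ we have $\xi'-\xi=O(1/n)$, so $\|x'-\xi'\|_\infty=O(\delta)$. By Proposition \ref{pro:saddle}(b), there is $w'\in L_{\pi'}$ with $\|w'\|_\infty=O(\delta)$ and $F(x'+w')\le\Lambda(\pi')$.

There is $w\in L_\pi$ with $\sum_u|w_u-w'_u|=O(\delta)$. If $p>2$, take $w=w'$. If $p<2$, set the entry of $w'$ at $v$ to zero and add a suitable constant of size $O(\delta/n)$ on $A$. Then $F(x'+w)=F(x'+w')+O(\delta/n)$, and $F(x+w)\ge\Lambda(\pi)$ by Proposition \ref{pro:saddle}(a).

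The vectors $x+w$ and $x'+w$ differ only at $v$, where the entry changes from $-b+O(\delta)$ to $a+O(\delta)$. The numerator and the denominator of $F$ change by
\[
d_v\big[(\beta-\alpha)(a+b)^p+\zeta(a^p-b^p)+O(\delta)\big]\qquad\text{and}\qquad d_v\big[a^p-b^p+O(\delta)\big].
\]
Both are $O(n(|\alpha-\beta|+\delta))$, while the denominator is of order $n^2$. Thus $\Lambda(\pi)\le\Lambda(\pi')+C(|\alpha-\beta|+\delta)/n$. The reverse inequality follows by exchanging the roles of $\pi$ and $\pi'$, and of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvar}]
Let $Y$ be a random subset of $V$ of given size, and let $X\subset V$ be fixed. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, $|X\cap Y|$ differs from its mean by more than $\delta n$ with probability at most $2e^{-2\delta^2n}=2n^{-8}$. So a random partition with given sizes, subject to $\alpha,\beta\ge\frac15$ and $\zeta\le\frac12$, is uniform with probability at least $1-6n^{-6}$.

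(1) All but $o(3^n)$ of the $3^n$ ordered partitions have $\alpha,\beta,\zeta=\frac13+o(1)$. Hence $(1-o(1))3^n$ partitions are uniform. Since $\|x(\pi)-\xi\|_\infty=O(\delta)$, the eigenvectors $x(\pi)$ and $x(\pi')$ can be proportional only if $\pi'=\pi$, or if $\pi'$ is obtained from $\pi$ by exchanging $A$ and $B$. This proves (1).

(2) By a union bound, there is an ordering of $V$ such that every partition into three consecutive intervals $A,B,Z$ with $\alpha,\beta\ge\frac15$ and $\zeta\le\frac12$ is uniform. Put $q=1/(p-1)$ and $f(u)=(u^q+(1-u)^q)^{p-1}$. Then
\[
\lambda_\pi=\zeta+(1-\zeta)f\Big(\frac\alpha{1-\zeta}\Big),\qquad f(\tfrac12)=2^{p-2},\qquad f'(\tfrac12)=0,
\]
and $f''(\frac12)$ is nonzero, with the sign of $2-p$. Let $P(\zeta)=1+(2^{p-2}-1)(1-\zeta)$. For small $|\alpha-\beta|$, the number $\lambda_\pi$ is therefore displaced from $P(\zeta)$ towards $1$ by an amount comparable to $(\alpha-\beta)^2$.

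Fix $C_1$ such that $|\Lambda(\pi)-\lambda_\pi|\le C_1\delta$ for all uniform $\pi$, and let $\lambda\in I$. The values $P(\zeta)$, for $\zeta\in\frac1n\mathbb Z\cap[0,\frac12]$, are spaced $O(1/n)=o(\delta)$ apart. So we can choose $\zeta$ such that $\lambda$ lies between $1$ and $P(\zeta)$, and $2C_1\delta\le|P(\zeta)-\lambda|\le3C_1\delta$. Keep $Z$ fixed, start with $0\le|A|-|B|\le1$, and move vertices from $B$ to $A$ one at a time, following the ordering, until $\alpha-\beta\ge C_2\sqrt\delta$. All these partitions are uniform.

At the start, $\Lambda(\pi)$ lies on the same side of $\lambda$ as $P(\zeta)$. If the constant $C_2$ is large enough, then at the end it lies on the other side. By Lemma \ref{lem:step}, each move changes $\Lambda(\pi)$ by $O(\sqrt\delta/n)$. Hence one of these homological eigenvalues is within $O(\sqrt\delta/n)=O(n^{-5/4}(\log n)^{1/4})$ of $\lambda$. This proves (2).

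Applying (2) to a fixed interval $I$ gives the stated number of distinct eigenvalues. The three min-max sequences contain at most $3n$ numbers, and the last assertion follows.
\end{proof}

\section{Open problems}

The upper bound in Theorem \ref{thm:weyl} comes from zero sets of odd maps. Such a set has large Yang index, but it need not contain the odd image of a large sphere.

\begin{open}
Does Theorem \ref{thm:weyl} hold for $\lambda_k^+(\Delta_p)$?
\end{open}

Theorem \ref{thm:weyl} gives no information when the degrees are small compared with the constant $C_p$, and Corollary \ref{cor:local} shows that a limit law in bounded degree cannot be purely local.

\begin{open}
For fixed $d\ge3$ and $p\ne2$, does the empirical distribution of the variational eigenvalues of a random $d$-regular graph converge?
\end{open}

Theorem \ref{thm:nonvar} gives exponentially many eigenvectors, but we can separate only polynomially many of their eigenvalues. Its proof also uses common neighbors in an essential way.

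\begin{open}
Does almost every graph have $(3+o(1))^n$ distinct eigenvalues? Does every graph of sufficiently large minimum degree, depending on $p$, have a non-variational eigenvalue?
\end{open}

\appendix
\section{Appendix}

The concavity in the next lemma is the fact on which Hanner's inequality rests \cite{Han}.

\begin{lemma}\label{lem:hanner}
The function $K_p$ in \eqref{eq:K} is symmetric, homogeneous of degree one, and concave on $[0,\infty)^2$. It satisfies $K_p(s,0)=0$, $K_p(s,s)=2s$ and $0\le K_p(s,t)\le s+t$. Moreover, for $0<\epsilon\le1$,
\[
K_p(s,t)\le C\epsilon\,t+2\epsilon^{-p}s,
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Symmetry, homogeneity and the two special values are immediate. Let $g(s)=(s^{1/p}+1)^p+|s^{1/p}-1|^p$ and $r=s^{-1/p}$. Then $g'(s)=(1+r)^{p-1}+\phi(1-r)$. For $r\ne1$, the derivative of this expression in $r$ is
\[
(p-1)\big((1+r)^{p-2}-|1-r|^{p-2}\big),
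\]
which has the sign of $p-2$. Since $r$ decreases with $s$, the function $g$ is concave for $p>2$ and convex for $p<2$. The denominator in \eqref{eq:K} also has the sign of $p-2$. So $K_p(\cdot,1)$ is concave, and by homogeneity and continuity so is $K_p$. Concavity and symmetry on the segment from $(s+t,0)$ to $(0,s+t)$ give $0\le K_p(s,t)\le s+t$.

If $s\le\epsilon^pt$, then the mean value theorem gives $K_p(s,t)\le C\epsilon t$. Otherwise $K_p(s,t)\le s+t\le2\epsilon^{-p}s$.
\end{proof}

\begin{lemma}\label{lem:trig}
For $0<\epsilon\le\frac12$ there are an integer $J\le C\epsilon^{-p-2}$ and real numbers $c_j,\omega_j$, $0\le j\le J$, with $\sum_j|c_j|\le C\epsilon^{-2p-2}$, such that for all $a,b>0$,
\[
\Big|\chi(a,b)-(ab)^{p/2}\sum_{j=0}^Jc_j\cos\Big(\omega_j\log\frac ab\Big)\Big|\le\epsilon(a^p+b^p).
\]
Here $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $t=\log(a/b)$ and $h(t)=\chi(e^{t/2},e^{-t/2})$. Then $\chi(a,b)=(ab)^{p/2}h(t)$ and $a^p+b^p=2(ab)^{p/2}\cosh(pt/2)$. So we need a cosine polynomial $P$ with $|h(t)-P(t)|\le2\epsilon\cosh(pt/2)$ for all $t\in\R$.

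The function $h$ is even. Since $0\le\chi(a,b)\le Ca^{p-1}b$ for $b\le a$, we have $0\le h(t)\le Ce^{(p/2-1)|t|}$. Also $|h'(t)|\le Ce^{p|t|/2}$. Let $h_T$ be the $2T$-periodic function which agrees with $h$ on $[-T,T]$. For $|t|\ge T$, both $h(t)$ and $h_T(t)$ lie between $0$ and $Ce^{-T/2}\cosh(pt/2)$. Thus, with $T=2\log(1/\epsilon)+C'$ for a suitable constant $C'$,
\[
|h(t)-h_T(t)|\le\epsilon\cosh(pt/2)\qquad\text{for all }t.
\]
The maximum and the Lipschitz constant of $h_T$ are at most $C\epsilon^{-p}$, and $T\le C/\epsilon$. By Jackson's theorem there is $P(t)=\sum_{j=0}^Jc_j\cos(\pi jt/T)$ with $|h_T-P|\le\epsilon$ and $J\le C\epsilon^{-p}T/\epsilon\le C\epsilon^{-p-2}$. Each coefficient satisfies $|c_j|\le2\max|P|\le C\epsilon^{-p}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amg} S. Amghibech, Eigenvalues of the discrete $p$-Laplacian for graphs, Ars Combin. 67 (2003), 283--302.

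\bibitem{ABS} S. Arora, B. Barak and D. Steurer, Subexponential algorithms for unique games and related problems, J. ACM 62 (2015), Art. 42.

\bibitem{Bob} V. Bobkov, Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist, arXiv:2604.01138.

\bibitem{BH09} T. B\"uhler and M. Hein, Spectral clustering based on the graph $p$-Laplacian, Proc. 26th International Conference on Machine Learning (2009), 81--88.

\bibitem{Chang} K. C. Chang, Spectrum of the $1$-Laplacian and Cheeger's constant on graphs, J. Graph Theory 81 (2016), 167--207.

\bibitem{CC} M. Chleb\'{\i}k and J. Chleb\'{\i}kov\'a, Complexity of approximating bounded variants of optimization problems, Theoret. Comput. Sci. 354 (2006), 320--338.

\bibitem{Col} M. J. Colbrook, Finiteness and exponential growth of full graph $p$-spectra, arXiv:2609.20291.

\bibitem{DPT} P. Deidda, M. Putti and F. Tudisco, Nodal domain count for the generalized graph $p$-Laplacian, Appl. Comput. Harmon. Anal. 64 (2023), 1--32.

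\bibitem{DTZ} P. Deidda, F. Tudisco and D. Zhang, Nonlinear spectral graph theory, arXiv:2504.03566.

\bibitem{DM19} C. Dru\c tu and J. M. Mackay, Random groups, random graphs and eigenvalues of $p$-Laplacians, Adv. Math. 341 (2019), 188--254.

\bibitem{FPS} J. Fern\'andez Bonder, J. P. Pinasco and A. Salort, On the spectrum of the Dirichlet $p$-Laplacian, arXiv:2612.42823.

\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, Combinatorica 19 (1999), 175--220.

\bibitem{GLZ} C. Ge, S. Liu and D. Zhang, New graph invariants based on $p$-Laplacian eigenvalues, arXiv:2310.08189.

\bibitem{Han} O. Hanner, On the uniform convexity of $L^p$ and $l^p$, Ark. Mat. 3 (1956), 239--244.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{LS21} T. de Laat and M. de la Salle, Banach space actions and $L^2$-spectral gap, Anal. PDE 14 (2021), 45--76.

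\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, Combinatorica 8 (1988), 261--277.

\bibitem{Maz} L. Mazurowski, A Weyl law for the $p$-Laplacian, arXiv:1910.11855.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.

\bibitem{TH18} F. Tudisco and M. Hein, A nodal domain theorem and a higher-order Cheeger inequality for the graph $p$-Laplacian, J. Spectr. Theory 8 (2018), 883--908.

\bibitem{Yang} C.-T. Yang, On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson, I, Ann. of Math. 60 (1954), 262--282.

\bibitem{Zhang} D. Zhang, Homological eigenvalues of graph $p$-Laplacians, arXiv:2110.06054.

\bibitem{ZhangGraphon} D. Zhang, Graphon as a bridge between graphs and manifolds, arXiv:2607.20213.

\end{thebibliography}

\end{document}
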